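\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\def\ud{\mathrm{d}}
\def\ee{\mathsf{E}}
\def\XX{\mathbb{X}}
\def\PP{\mathcal{P}}
\def\MM{\mathsf{M}}
\def\DW{\mathrm{D}_W}
\def\Lip{\mathrm{Lip}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\allowdisplaybreaks

\title{\textbf{Optimal rates in de Finetti's theorem for real random variables, and the Hausdorff moment problem in infinite dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The law of the first $n$ terms of an infinite exchangeable sequence of $[0,1]$-valued random variables is the $n$-th moment of its de Finetti measure. By de Finetti's law of large numbers, this moment determines the measure up to an error $1/\sqrt n$ in Wasserstein distance. We prove that the true order of the worst-case error is $(\log n)/n$, with no assumption on the measure. More generally, if the law of the first $n$ terms is known up to $\varepsilon$ in total variation, then the optimal error is of order $\varepsilon+\log(eL)/\sqrt{nL}$, where $L=n\wedge\log(e/\varepsilon)$. We also obtain a sharp Jackson theorem on the Wasserstein space, and the minimax rate for estimating a de Finetti measure from $N$ sequences of length $n$, for all $n$ and $N$. For sequences in a compact metric space of dimension $s\neq1$, the optimal error is of order $n^{-1/(s\vee1)}$.
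\end{abstract}

{\small\noindent\emph{Mathematics subject classification.} 60G09, 44A60, 41A25, 62G05.

\noindent\emph{Key words and phrases.} De Finetti's representation theorem, exchangeability, Hausdorff moment problem, Jackson's theorem, minimax rate, Wasserstein distance.}

\section{Introduction}

We study how much the first $n$ terms of an exchangeable sequence reveal about its de Finetti measure. Let $\{X_i\}_{i\ge1}$ be an infinite exchangeable sequence with values in a compact metric space $\XX$ of diameter one, the main case being $\XX=[0,1]$. Write $\PP(\XX)$ for the space of probability measures (p.m.'s) on $\XX$. By de Finetti's theorem \cite{deF,HS}, there is a unique p.m. $\mu$ on $\PP(\XX)$, called the prior, such that the law of $(X_1,\dots,X_n)$ is
\begin{equation}\label{eq:moment}
\MM_n(\mu):=\int_{\PP(\XX)}\theta^{\otimes n}\,\mu(\ud\theta)
\end{equation}
for every $n$. Moreover, the law $\mu_n$ of the empirical measure $\frac1n\sum_{i\le n}\delta_{X_i}$ converges weakly to $\mu$. When $\XX=\{0,1\}$, knowing $\MM_n(\mu)$ amounts to knowing the first $n$ moments of a p.m. on $[0,1]$. The recovery of $\mu$ is then the Hausdorff moment problem, and $\mu_n$ is its classical approximate solution. When $\XX=[0,1]$, equation \eqref{eq:moment} is a moment problem on a simplex of infinite dimension.

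To measure errors, we equip $\PP(\XX)$ with the Wasserstein distance $\ud_W$ of order one, and the set of priors with the Wasserstein distance built on it:
$$
\DW(\mu;\nu):=\inf\ee[\ud_W(\theta;\theta')]=\sup_{\Lip(f)\le1}\int f\,\ud(\mu-\nu).
$$
The infimum runs over all couplings of $\theta\sim\mu$ and $\theta'\sim\nu$, and $\DW$ metrizes the weak convergence of priors. On $[0,1]$ one has $\ud_W(\theta;\theta')=\|F_\theta-F_{\theta'}\|_{\mathrm L^1(0,1)}$, where $F_\theta$ is the distribution function of $\theta$. This is at most the Cram\'er distance $\ud_2(\theta;\theta'):=\|F_\theta-F_{\theta'}\|_{\mathrm L^2(0,1)}$. With $\ud_{TV}(P;Q):=\sup_A|P(A)-Q(A)|$, we put
$$
\Delta_n(\XX;\varepsilon):=\sup\big\{\DW(\mu;\nu)\ :\ \ud_{TV}(\MM_n(\mu);\MM_n(\nu))\le\varepsilon\big\}.
$$
Up to a factor two, $\Delta_n(\XX;0)$ is the worst-case error of the best possible reconstruction of the prior from the law of $n$ observations. The case $\varepsilon>0$ measures the stability of the representation \eqref{eq:moment}. Our main result determines this quantity for real random variables.

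\begin{thm}\label{thm:main}
There are absolute constants $c,C>0$ such that, for all $n\ge1$ and $\varepsilon\in[0,1]$,
\begin{equation}\label{eq:main}
c\Big(\varepsilon+\frac{\log(eL)}{\sqrt{nL}}\Big)\le\Delta_n([0,1];\varepsilon)\le C\Big(\varepsilon+\frac{\log(eL)}{\sqrt{nL}}\Big),\qquad L:=n\wedge\log\frac e\varepsilon ,
\end{equation}
with $L=n$ if $\varepsilon=0$. In particular, two priors under which $(X_1,\dots,X_n)$ has the same law are at distance at most $C\log(en)/n$, and this order is attained. The same bounds hold if $\ud_2$ replaces $\ud_W$ in the definition of $\DW$.
\end{thm}

The upper bound extends to unbounded real variables. It suffices to apply it to $\{G(X_i)\}_{i\ge1}$, for a continuous and strictly increasing distribution function $G$, so that the distance on $\PP(\mathbb R)$ becomes $\int|F_\theta-F_{\theta'}|\,\ud G$.

Earlier work on rates in de Finetti's theorem mostly concerns the particular reconstruction $\mu_n$. For Bernoulli sequences, Mijoule, Peccati and Swan \cite{MPS} showed that the Wasserstein error of $\mu_n$ can decay at any power rate between $1/\sqrt n$ and $1/n$. They obtained $1/n$ for regular densities, extending a result of Goldstein and Reinert \cite{GR} on beta priors. Dolera and Favaro \cite{DF}, whose paper is our starting point, proved the rate $1/n$ in Kolmogorov distance under a weighted bound on the derivative of the density, improving on Mnatsakanov \cite{Mna}. For real variables one has $\DW(\mu_n;\mu)\le1/(2\sqrt n)$, and this order is attained when $\mu$ is the point mass at the uniform law. Bounds of this type appear in Hauray and Mischler \cite[Section 5]{HM} and Bassetti \cite{Bas}. They give $\Delta_n([0,1];0)\le1/\sqrt n$, and we know of no better bound in the literature. The theorem of Diaconis and Freedman \cite{DiF} addresses a different question, namely the approximate existence of a prior for a finite sequence.

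Theorem \ref{thm:main} shows that the fast rate of \cite{DF,MPS} holds, up to a logarithm that cannot be removed, for all priors and for real variables, once $\mu_n$ is replaced by any prior with the correct $n$-th moment. For Bernoulli sequences the corresponding fact, with rate $1/n$, follows from Jackson's theorem; see Kong and Valiant \cite{KV} and Tian, Kong and Valiant \cite{TKV}. Li, Rabani, Schulman and Swamy \cite{LRSS} treated mixtures on finite alphabets by means of a multivariate Jackson theorem. The constants in such theorems grow with the dimension \cite{NS,Yud}. On $K$ letters they give the error $K/n$, so that rounding $[0,1]$ to $K$ points yields $1/K+K/n$, which is again at least $1/\sqrt n$. Our proof provides a Jackson theorem for the infinite-dimensional space itself. We write $\asymp$ for two-sided bounds with absolute constants.

\begin{cor}\label{cor:jackson}
Let $f$ range over the $1$-Lipschitz functions on $(\PP([0,1]),\ud_W)$, and $g$ over the bounded Borel functions on $[0,1]^n$. Then
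$$
\sup_f\,\inf_g\,\sup_\theta\Big|f(\theta)-\int g\,\ud\theta^{\otimes n}\Big|\asymp\frac{\log(en)}{n}.
$$
\end{cor}

Thus every Lipschitz functional of a law on $[0,1]$ has an estimator, based on $n$ observations, whose bias is $O((\log n)/n)$. Formula \eqref{eq:main} also gives the price of this accuracy: to improve on $1/\sqrt n$ by a power of $n$, the moment must be known up to an error that is exponentially small in a power of $n$.

This trade-off governs the estimation of a prior from data. Suppose that we observe $N$ independent copies of $(X_1,\dots,X_n)$. For Bernoulli sequences this problem is studied in \cite{TKV,VKVK,MMRS}, and the scale $(n\log N)^{-1/2}$ was found by Vinayak, Kong, Valiant and Kakade \cite{VKVK}. On continuous sample spaces, Nguyen \cite{Ngu} treated Dirichlet priors and Wei and Nguyen \cite{WN} treated finite parametric mixtures; see also the survey \cite{NW}. For arbitrary priors, the empirical estimator converges more slowly than any power of $N$ even if the $N$ random p.m.'s are observed directly \cite{CL}. We find the exact rate.

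\begin{prp}\label{prp:minimax}
Let $\XX=[0,1]$, $n\ge1$, $N\ge3$ and $L:=n\wedge\log N$. Let $\hat\mu$ range over all estimators based on $N$ independent vectors with law $\MM_n(\mu)$. Then
$$
\inf_{\hat\mu}\,\sup_\mu\,\ee[\DW(\hat\mu;\mu)]\asymp\frac1{\log N}+\frac{\log(eL)}{\sqrt{nL}}.
$$
\end{prp}

The term $1/\log N$ is the rate for $n=\infty$. It is therefore reached exactly when $n$ is at least of order $(\log N)(\log\log N)^2$, whereas the error $1/\sqrt n$ of $\mu_n$ would call for $n$ of order $(\log N)^2$.

Our last statement concerns general sample spaces. Let $\mathcal N(\delta)$ be the least number of closed balls of radius $\delta$ that cover $\XX$.

\begin{prp}\label{prp:metric}
There is an absolute constant $C$ such that, for every compact metric space $\XX$ of diameter one and every $n\ge1$,
$$
\frac1{24}\sup_{\delta>0}\delta\Big(1\wedge\frac{\mathcal N(\delta)-1}n\Big)\le\Delta_n(\XX;0)\le C\inf_{J\ge1}\Big\{2^{-J}+\frac1n\Big(\sum_{j=1}^J\sqrt{2^{-j}\mathcal N(2^{-j})}\Big)^2\Big\}.
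$$
In particular, if $\mathcal N(\delta)$ is of order $\delta^{-s}$ as $\delta\downarrow0$ and $s\ne1$, then $\Delta_n(\XX;0)$ is of order $n^{-1/(s\vee1)}$.
\end{prp}

So the rate $1/n$ holds for all priors when the dimension is below one, as for the middle-thirds Cantor set, and Theorem \ref{thm:main} settles the critical case of the interval. On $[0,1]^d$ with $d\ge2$ the rate is $n^{-1/d}$. Comparing with the convergence of empirical measures \cite{AKT,Dud}, we see that $\mu_n$ loses a factor $\sqrt{\log n}$ for $d=2$ and is optimal for $d\ge3$. We do not know the exact rate when $\PP([0,1])$ carries the Kolmogorov distance; there Theorem \ref{thm:main} gives only a lower bound.

Several ingredients of the proof have predecessors. For the upper bound, we imitate noisy observations of the conditional probabilities of $\theta$ along a dyadic tree. Independent noise on a tree is a device from differential privacy \cite{DNPR,BSV}. Unbiased estimation of a polynomial fitted around a pilot estimate is familiar in functional estimation \cite{HJW,KL}. Here one pilot sample serves all $J\approx\log n$ levels, so that each level is resolved to precision $\sqrt J/n$, and the errors of the levels add in quadratic mean. For the lower bound, we nest three pairs of laws with matching moments inside a multiplicative cascade. The nesting is modelled on the composition of dual polynomials in complexity theory \cite{BT}.

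Section 2 contains the proof of Theorem \ref{thm:main} and of its corollary. The two propositions are proved in the appendix.

\section{Proof of Theorem \ref{thm:main}}

We need five lemmas. The first three construct the statistic used for the upper bound, and the last two construct the priors used for the lower bound. Throughout, $c$ and $C$ are positive absolute constants that may change from line to line, all functions are Borel, and
$$
r(n,L):=\frac{\log(eL)}{\sqrt{nL}}\qquad(1\le L\le n).
$$
Let $\varphi(y)$ be the probability density on $\mathbb R$ proportional to $y^{-4}\sin^4(y/4)$. It is symmetric, has finite variance $\sigma^2$, and extends to an entire function of exponential type one. Put $\varphi_\lambda(y):=\lambda\varphi(\lambda y)$. Bernstein's inequality in $\mathrm L^1$ \cite[Chapter 11]{Boas} gives
\begin{equation}\label{eq:bernstein}
\|\varphi_\lambda^{(i)}\|_{\mathrm L^1(\mathbb R)}\le\lambda^i\qquad(i\ge0).
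\end{equation}
We also use the elementary bound
\begin{equation}\label{eq:binomial}
\ee\big[(1+\mathrm{Bin}(m,p))^{-1}\big]\le\frac1{mp}.
\end{equation}

Let $S_K$ be the simplex of probability vectors $a=(a_1,\dots,a_K)$. We equip it with the distance
$$
|a-a'|_*:=\Big(\frac1K\sum_{k=1}^K(A_k-A'_k)^2\Big)^{1/2},\qquad A_k:=a_1+\dots+a_k .
$$
The first lemma is the core of the upper bound. It is a Jackson theorem on $S_K$ whose constant grows only like $\log K$.

\begin{lem}\label{lm:tree}
Let $J,B\ge1$ be integers, $K=2^J$ and $\eta:=(1+e^{-B/(2K)})^K-1$. There is a linear map $\Lambda$ from bounded functions on $S_K$ to polynomials of degree at most $2JB$ such that
$$
\|\Lambda f\|_\infty\le(1+\eta)\|f\|_\infty,\qquad\|\Lambda f-f\|_\infty\le\frac{8\sigma}B\Lip(f)+\eta\|f\|_\infty .
$$
Here the norms are taken over $S_K$, and $\Lip$ refers to $|\cdot|_*$. The coefficients of $\Lambda f$ are integrals of $f$ against finite signed measures.
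\end{lem}

\begin{proof}
We identify $\{1,\dots,K\}$ with the leaves of a complete binary tree, and each node with the set of leaves below it. The $K-1$ internal nodes $v$ lie on the levels $0,\dots,J-1$, and $v0$, $v1$ denote the left and right child of $v$. Fix $a\in S_K$ and put
$$
\tilde a_k:=\tfrac12(a_k+1/K),\qquad p_v:=\tilde a(v0)/\tilde a(v).
$$
Note that $\tilde a(v)\ge1/K$ for every internal node.

\emph{Step 1: noisy values of the $p_v$'s determine $a$.} Given $y=(y_v)\in\mathbb R^{K-1}$ and a leaf $k$, define $G_v$ for the nodes $v\ni k$, from the bottom up, by $G_{\{k\}}:=1$ and
$$
G_v:=\begin{cases}[\,y_vG_{v0}\,]&\text{if }k\in v0,\\ [\,y_v+(1-y_v)G_{v1}\,]&\text{if }k\in v1,\end{cases}
$$
where $[t]$ is the point of $[0,1]$ nearest to $t$. For $y=(p_v)$ this gives $G_v^*:=\tilde a(v\cap\{1,\dots,k\})/\tilde a(v)$.

Now let $y_v=p_v+Z_v/\lambda_v$, with constants $\lambda_v>0$ and independent $Z_v$'s of density $\varphi$. Let $v'$ be the child of $v$ that contains $k$. Before truncation, $G_v-G_v^*$ equals
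$$
\frac{\tilde a(v')}{\tilde a(v)}(G_{v'}-G^*_{v'})+\frac{Z_v}{\lambda_v}H,
$$
where $H$ is $G_{v'}$ or $1-G_{v'}$. The variable $Z_v$ is centered and independent of $G_{v'}$, we have $|H|\le1$, and truncation can only reduce the error. Hence
$$
\tilde a(v)^2\,\ee[(G_v-G_v^*)^2]\le\tilde a(v')^2\,\ee[(G_{v'}-G_{v'}^*)^2]+\sigma^2\tilde a(v)^2\lambda_v^{-2}.
$$
Write $G(k;y)$ for the value at the root, so that $2G(k;(p_v))-k/K=A_k$. Project the vector $(2G(k;y)-k/K)_{k\le K}$, in the Euclidean norm, onto the closed convex set of cumulative sums of elements of $S_K$. Let $\omega(y)\in S_K$ be the corresponding element. The map $\omega$ is continuous and does not depend on $a$. Since the projection is a contraction,
\begin{equation}\label{eq:decode}
\int|\omega(y)-a|_*^2\prod_v\varphi_{\lambda_v}(y_v-p_v)\,\ud y\le\frac{4\sigma^2}K\sum_{k=1}^K\sum_{v\ni k}\frac{\tilde a(v)^2}{\lambda_v^2},
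\end{equation}
where the inner sum runs over $J$ internal nodes.

\emph{Step 2: definition of $\Lambda$.} Draw $2JB$ independent leaves with law $\tilde a$. The first $JB$ form the pilot sample, and the others are split into $J$ batches of size $B$, numbered $0,\dots,J-1$. Let $\ell_v$ be the number of pilot points in $v$, and put $x_v:=\ell_{v0}/\ell_v$, with $x_v:=1/2$ if $\ell_v=0$. For $v$ on level $j$, let $b_v$ be the number of points of batch $j$ that lie in $v$. Let $\xi_{v,1},\dots,\xi_{v,b_v}\in\{0,1\}$ indicate which of these points lie in $v0$. Put
$$
\lambda_v:=\frac14\sqrt{(b_v+1)(\ell_v+1)},\qquad\kappa_v(t):=\sum_{i=0}^{b_v}\frac{(-1)^i}{i!}\varphi_{\lambda_v}^{(i)}(t-x_v)\prod_{h=1}^i(\xi_{v,h}-x_v),
$$
and
$$
\Lambda f(a):=\ee\Big[\int f(\omega(y))\prod_v\kappa_v(y_v)\,\ud y\Big].
$$
The integral in brackets is a function of the $2JB$ draws alone. Therefore $\Lambda f$ is a polynomial in $a$ of degree at most $2JB$, with coefficients of the stated form.

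\emph{Step 3: the Taylor remainder.} Let $\mathcal G$ be generated by the pilot sample and, for each $j$, by the level-$j$ nodes in which the points of batch $j$ lie. Given $\mathcal G$, all the $\xi_{v,h}$'s are independent, and $\xi_{v,h}$ is Bernoulli with parameter $p_v$. Thus $\ee[\prod_v\kappa_v(y_v)\,|\,\mathcal G]=\prod_vq_v(y_v)$, where $q_v(t)$ is the Taylor polynomial of degree $b_v$ of $p\mapsto\varphi_{\lambda_v}(t-p)$ around $x_v$, evaluated at $p_v$. By \eqref{eq:bernstein} and the integral form of the remainder,
$$
R_v:=\|q_v-\varphi_{\lambda_v}(\cdot-p_v)\|_{\mathrm L^1}\le\frac{(\lambda_v|p_v-x_v|)^{b_v+1}}{(b_v+1)!}\le4^{-(b_v+1)}e^{4\lambda_v|p_v-x_v|}.
$$
Condition on all the $b_v$'s and on the pilot counts of the levels up to $j$. Then the counts $\ell_{v0}$, for $v$ on level $j$, are independent with laws $\mathrm{Bin}(\ell_v,p_v)$. Under this conditioning,
$$
\ee\big[e^{t|p_v-x_v|}\big]\le2\exp\Big\{\frac{t^2}{4(\ell_v+1)}\Big\}\qquad(t\ge0).
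$$
This follows from Hoeffding's lemma if $\ell_v\ge1$, and from $|p_v-x_v|\le1/2$ if $\ell_v=0$. So the conditional mean of $R_v$ is at most $2(e^{1/4}/4)^{b_v+1}\le e^{-b_v}$. Integrating out the levels one at a time, starting from the deepest, we get
$$
\ee\prod_v(1+R_v)\le\ee\prod_v(1+e^{-b_v}).
$$
If $U$ is a set of internal nodes on one level, then $\sum_{v\in U}b_v$ is binomial with $B$ trials and success probability at least $|U|/K$. Hence $\ee\prod_{v\in U}e^{-b_v}\le e^{-B|U|/(2K)}$. Since the batches are independent, this holds for every set $U$ of internal nodes. Expanding the product gives $\ee\prod_v(1+R_v)\le1+\eta$.

The $\mathrm L^1$ distance between $\prod_vq_v(y_v)$ and $\prod_v\varphi_{\lambda_v}(y_v-p_v)$ is at most $\prod_v(1+R_v)-1$. Consequently
$$
\Big|\Lambda f(a)-\ee\int f(\omega(y))\prod_v\varphi_{\lambda_v}(y_v-p_v)\,\ud y\Big|\le\eta\|f\|_\infty,
$$
which proves the first inequality of the lemma. Finally, $b_v$ and $\ell_v$ are independent, so \eqref{eq:binomial} gives $\tilde a(v)^2\,\ee[\lambda_v^{-2}]\le16/(JB^2)$. The mean of \eqref{eq:decode} is therefore at most $64\sigma^2/B^2$, and the second inequality follows by the Cauchy--Schwarz inequality.
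\end{proof}

The next lemma controls the size of the unbiased estimator of a polynomial. Bounds of this kind for $K=2$ appear in \cite{LRSS,VKVK}. For $k\in\mathbb Z_{\ge0}^K$ with sum $n$, let $\mathsf m_n(k;a):=n!\prod_ja_j^{k_j}/k_j!$ be the multinomial probability. These functions form a basis of the polynomials of degree at most $n$ on $S_K$.

\begin{lem}\label{lm:coeff}
Let $P$ be a polynomial on $S_K$ of degree at most $m$, where $1\le m\le n/5$, and write $P(a)=\sum_kg(k)\,\mathsf m_n(k;a)$. Then $\max_k|g(k)|\le8^Ke^{2m^2/n}\|P\|_\infty$.
\end{lem}

\begin{proof}
Assume $\|P\|_\infty=1$. We first recall Baran's bound \cite{Bar}: if $w\in\mathbb C^K$, $\sum_jw_j=1$ and $\sum_j|w_j|=\cosh u$ with $u\ge0$, then $|P(w)|\le e^{mu}$. To see this for $u>0$, write $w_j=\zeta_j^2$. The real and imaginary parts of $\zeta$ are orthogonal, with lengths $\cosh(u/2)$ and $\sinh(u/2)$. So $\zeta=\alpha\cos t+\beta\sin t$ at $t=iu/2$, for orthonormal $\alpha,\beta\in\mathbb R^K$. The function $t\mapsto P(((\alpha_j\cos t+\beta_j\sin t)^2)_j)$ is a trigonometric polynomial of degree at most $2m$, bounded by one on $\mathbb R$. Its modulus at $t=iu/2$ is thus at most $e^{mu}$.

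Fix $k$, put $x:=k/n$, and let $z_j:=x_je^{i\phi_j}$ with independent uniform angles $\phi_j$. By homogeneity,
$$
\sum_{k'}g(k')\,\mathsf m_n(k';x)\,e^{ik'\cdot\phi}=\Big(\sum_jz_j\Big)^nP\Big(z\Big/\sum_jz_j\Big).
$$
If $\rho:=|\sum_jz_j|=1/\cosh u$, the right-hand side has modulus at most $\rho^ne^{mu}$, and it vanishes if $\rho=0$. Since $\log\cosh u\ge\frac25(u^2\wedge u)$ and $m\le n/5$, we have $\rho^{n/2}e^{mu}\le e^{2m^2/n}$. Put $q:=\lfloor n/4\rfloor\ge n/8$. Taking the $k$-th Fourier coefficient and using Parseval's identity, we obtain
$$
e^{-2m^2/n}|g(k)|\,\mathsf m_n(k;x)\le\ee[\rho^{2q}]=\sum_y\mathsf m_q(y;x)^2\le\max_y\mathsf m_q(y;x).
$$
Let $\pi(y;t):=e^{-t}t^y/y!$, so that $\mathsf m_q(y;x)=\prod_j\pi(y_j;qx_j)/\pi(q;q)$. Stirling's formula gives $\pi(y;t)\le1\wedge t^{-1/2}$, and $e^{-1}y^{-1/2}\le\pi(y;y)\le(2\pi y)^{-1/2}$ for $y\ge1$. Hence
$$
\max_y\mathsf m_q(y;x)\le e\sqrt q\,8^{K/2}\prod_{k_j>0}k_j^{-1/2},\qquad\mathsf m_n(k;x)\ge\sqrt{2\pi n}\,e^{-K}\prod_{k_j>0}k_j^{-1/2}.
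$$
The ratio of these two bounds is at most $(e\sqrt8)^K\le8^K$.
\end{proof}

We now pass from the simplex to $\PP([0,1])$. We write $\Lip_2(f)$ for the Lipschitz constant with respect to $\ud_2$. It does not exceed the Lipschitz constant with respect to $\ud_W$.

\begin{lem}\label{lm:statistic}
Let $1\le L\le n$. There is a linear map $f\mapsto g_f$, from bounded functions on $\PP([0,1])$ to bounded functions on $[0,1]^n$, such that for every $\theta\in\PP([0,1])$:
\begin{enumerate}
\item[i)] $\|g_f\|_\infty\le e^L\|f\|_\infty$;
\item[ii)] $|\int g_f\,\ud\theta^{\otimes n}|\le3\|f\|_\infty$;
\item[iii)] $|\int g_f\,\ud\theta^{\otimes n}-f(\theta)|\le C\,r(n,L)\,(\Lip_2(f)+\|f\|_\infty)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $L_0$ be a large absolute constant. If $L\le L_0$, let $g_f$ be the value of $f$ at the empirical measure $\theta_n$ of the $n$ points. The claims then follow from $\ee[\ud_2(\theta_n;\theta)^2]\le1/(4n)$.

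Assume $L>L_0$. Let $K=2^J$ be the largest power of two not exceeding $L/(720\log^2L)$, and put
$$
B:=\Big\lfloor\frac{\sqrt{nL}}{60\log L}\Big\rfloor,\qquad n_2:=\lfloor n/2\rfloor,\qquad n_1:=n-n_2 .
$$
For $L_0$ large we have $J,B\ge1$ and $J\le2\log L$, and also
$$
m:=2JB\le\frac{\sqrt{nL}}{15}\le\frac{n_2}5,\qquad\frac B{2K}\ge3\sqrt{\frac nL}\,\log L\ge\log\big(L\sqrt{nL}\big).
$$
Therefore the constant $\eta$ of Lemma \ref{lm:tree} is at most $2/\sqrt{nL}\le2$.

Split $[0,1]$ into consecutive intervals $I_1,\dots,I_K$ of length $1/K$. Let $\gamma_k$ be the empirical measure of those of the first $n_1$ points that lie in $I_k$, or a fixed p.m. on $I_k$ if there are none. For $a\in S_K$ put $\gamma[a]:=\sum_ka_k\gamma_k$ and $f_\gamma(a):=f(\gamma[a])$. Expand $\Lambda f_\gamma$ in the basis $\mathsf m_{n_2}(k;\cdot)$. We define $g_f$ as the coefficient whose index $k$ is the vector of counts of the last $n_2$ points in $I_1,\dots,I_K$. This is a Borel function of the $n$ points, and it is linear in $f$. Lemmas \ref{lm:tree} and \ref{lm:coeff} give $\|g_f\|_\infty\le3\cdot8^Ke^{2m^2/n_2}\|f\|_\infty$, which implies i) for $L_0$ large.

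Fix $\theta$ and let $a_k:=\theta(I_k)$. Integrating out the last $n_2$ points gives
$$
\int g_f\,\ud\theta^{\otimes n}=\ee[\Lambda f_\gamma(a)],
$$
and ii) follows. For any $a',a''\in S_K$, the function $F_{\gamma[a']}-F_{\gamma[a'']}$ lies on $I_k$ between $A'_{k-1}-A''_{k-1}$ and $A'_k-A''_k$. So $\Lip(f_\gamma)\le\sqrt2\,\Lip_2(f)$, and Lemma \ref{lm:tree} yields
$$
|\Lambda f_\gamma(a)-f(\gamma[a])|\le C\,r(n,L)\,(\Lip_2(f)+\|f\|_\infty).
$$
It remains to compare $\gamma[a]$ with $\theta$. Let $N_k$ be the number of the first $n_1$ points that lie in $I_k$. Given $N_k$, the mean square of $F_{\gamma[a]}(t)-F_\theta(t)$ at any $t\in I_k$ is at most $a_k^2/(N_k+1)$. By \eqref{eq:binomial},
$$
\ee[\ud_2(\gamma[a];\theta)^2]\le\frac1K\sum_{k=1}^K\frac{a_k}{n_1}=\frac1{Kn_1}\le C\,r(n,L)^2,
$$
and iii) follows.
\end{proof}

We turn to the lower bound. It uses a standard consequence of the Gilbert--Varshamov argument.

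\begin{lem}\label{lm:code}
For every $M\ge1$ there is a set of more than $2^{M/2}$ words in $\{0,1\}^M$, any two of which differ in more than $M/10$ coordinates. Moreover, there are p.m.'s $\beta_M^0$ and $\beta_M^1$, carried by disjoint parts of this set, that have the same marginal on every set of at most $M/10$ coordinates.
\end{lem}

\begin{proof}
The binary entropy of $1/10$ is less than $1/2$, so $V:=\sum_{i\le M/10}\binom Mi<2^{M/2}$. A maximal set of words with the required separation has at least $2^M/V>2^{M/2}>V$ elements. Hence it carries a non-zero signed measure that annihilates the $V$ multilinear monomials of degree at most $M/10$, including the constant. Normalize its positive and negative parts.
\end{proof}

\begin{lem}\label{lm:cascade}
Let $1\le L\le n$. There are finitely supported priors $\mu^0$ and $\mu^1$ on $\PP([0,1])$ such that
$$
\ud_{TV}(\MM_n(\mu^0);\MM_n(\mu^1))\le2e^{-9L},
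$$
and $\ud_W(\theta;\theta')\ge c\,r(n,L)$ for all $\theta$ in the support of $\mu^0$ and $\theta'$ in the support of $\mu^1$.
\end{lem}

\begin{proof}
Put
$$
J:=\Big\lceil\frac{\log(eL)}3\Big\rceil,\qquad\alpha:=\sqrt{\frac L{1000\,nJ}},\qquad\ell_j:=\Big\lceil\frac{1000\,L}{4^jJ}\Big\rceil\quad(0\le j<J).
$$
Since $4^{J-1}J\le(4e)^{J-1}\le eL$, we have $\ell_j\le2000\,L/(4^jJ)$.

\emph{Step 1: the priors.} Let $\mathcal V_j$ be the partition of $[0,1)$ into $4^j$ equal intervals. For $v\in\mathcal V_j$, let $\psi_v$ take the values $1,-1,-1,1$ on the four quarters of $v$ and vanish elsewhere. Note that $\psi_v$ is orthogonal to affine functions. For a vector $s=(s_v)$ with entries in $[0,\alpha]$, indexed by $\mathcal V_0\cup\dots\cup\mathcal V_{J-1}$, let $\theta_s$ be the p.m. with density
$$
h_s:=\prod_{j=0}^{J-1}\Big(1+\sum_{v\in\mathcal V_j}s_v\psi_v\Big).
$$
For $z\in\mathbb C$, the average of $|1+zs_v\psi_v|^2$ over $v$ is $1+|z|^2s_v^2$. Integrating out one level at a time, we find
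\begin{equation}\label{eq:L2}
\int_0^1|h_{zs}|^2\le(1+|z|^2\alpha^2)^J,
\end{equation}
and the same bound holds for the partial products.

For $\tau\in\{0,1\}$ and $\ell\ge1$, let $\rho_\ell^\tau$ put mass $2^{1-\ell}\binom\ell i$ at $\alpha i/\ell$ for each $i\in\{0,\dots,\ell\}$ of parity $\tau$. The laws $\rho_\ell^0$ and $\rho_\ell^1$ have the same moments of order less than $\ell$, and their supports are at distance $\alpha/\ell$. We let $\mu^\tau$ be the law of $\theta_s$ when $s$ is generated in three stages:
\begin{enumerate}
\item[1)] draw $(\tau_j)_{0\le j<J}$ from $\beta_J^\tau$;
\item[2)] independently for each $j$, draw $(\tau_v)_{v\in\mathcal V_j}$ from $\beta_{4^j}^{\tau_j}$;
\item[3)] independently for each $j$ and $v\in\mathcal V_j$, draw $s_v$ from $\rho_{\ell_j}^{\tau_v}$.
\end{enumerate}

\emph{Step 2: the moments are close.} We claim that every monomial $\prod_vs_v^{k_v}$ of degree at most $10L$ has the same mean for $\tau=0$ and $\tau=1$. Call $v\in\mathcal V_j$ heavy if $k_v\ge\ell_j$, and call a level $j$ heavy if it contains more than $4^j/10$ heavy intervals. A heavy level contributes more than $100L/J$ to the degree, so fewer than $J/10$ levels are heavy. The conditional mean of $s_v^{k_v}$ depends on $\tau_v$ only if $v$ is heavy. By Lemma \ref{lm:code}, the conditional mean of $\prod_{v\in\mathcal V_j}s_v^{k_v}$ given $\tau_j$ depends on $\tau_j$ only if level $j$ is heavy. Applying Lemma \ref{lm:code} once more, now to $\beta_J^\tau$, proves the claim.

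Write $\prod_{i=1}^nh_{zs}(x_i)=\sum_kz^kH_k(s,x)$, where $H_k$ is a homogeneous polynomial of degree $k$ in $s$. Cauchy's formula on the circle $|z|=e$, together with \eqref{eq:L2}, gives
$$
\int_{[0,1]^n}|H_k(s,x)|\,\ud x\le e^{-k}(1+e^2\alpha^2)^{Jn/2}\le e^{-k+L}.
$$
The density of $\MM_n(\mu^\tau)$ is $\sum_k\ee[H_k(s,\cdot)]$, and the terms with $k\le10L$ do not depend on $\tau$. So the total variation distance is at most $\sum_{k>10L}e^{-k+L}\le2e^{-9L}$.

\emph{Step 3: the supports are far apart.} Let $s$ and $s'$ be possible outcomes for $\tau=0$ and $\tau=1$, respectively, and put $G:=F_{\theta_s}-F_{\theta_{s'}}$. Let $G_j$ be the function obtained by averaging $G$ over the intervals of $\mathcal V_j$. Then $G_0,\dots,G_J$ is a martingale under Lebesgue measure. We bound its increments from below.

Because the $\psi_v$'s are orthogonal to affine functions, the restriction of $\theta_s$ to any $w\in\mathcal V_j$, $j\le J$, has its barycenter at the midpoint of $w$. Thus the average of $F_{\theta_s}$ over $w$ is $F_{\theta_s}(\inf w)+\theta_s(w)/2$. For $v\in\mathcal V_j$ with $j<J$, it follows that the averages of $F_{\theta_s}$ over the quarters of $v$ exceed its average over $v$ by
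$$
\tfrac18\theta_s(v)\,(s_v-3,\ s_v-1,\ 1-s_v,\ 3-s_v).
$$
Put $x:=\theta_s(v)-\theta_{s'}(v)$ and $y:=\theta_s(v)s_v-\theta_{s'}(v)s'_v$. Then $G_{j+1}-G_j$ takes the values $\frac18(y-3x,\ y-x,\ x-y,\ 3x-y)$ on the quarters of $v$. Since
$$
\theta_s(v)|s_v-s'_v|=|y-s'_vx|\le|x|+|y|\le3\max\{|y-3x|,|y-x|\},
$$
we have $|G_{j+1}-G_j|\ge\theta_s(v)|s_v-s'_v|/24$ on at least half of $v$.

By Lemma \ref{lm:code}, there are more than $J/10$ levels $j$ on which the intervals with $\tau_v\ne\tau'_v$ have total length greater than $1/10$. On these intervals $|s_v-s'_v|\ge\alpha/\ell_j$. Next, $4^j\theta_s(v)$ is the value on $v$ of a partial product of $h_s$. By \eqref{eq:L2} and Chebyshev's inequality, the intervals $v\in\mathcal V_j$ with $\theta_s(v)<4^{-j}/2$ have total length at most $4(e^{\alpha^2J}-1)<1/20$. Hence, on each of the levels just found,
$$
|G_{j+1}-G_j|\ge\delta:=\frac{\alpha J}{96000\,L}
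$$
on a set of measure at least $1/40$.

The number of indices $j$ with $|G_{j+1}(t)-G_j(t)|\ge\delta$ is at most $J$, and its integral in $t$ is at least $J/400$. So it is at least $J/800$ on a set of measure at least $1/800$. On that set the square function $S:=(\sum_j(G_{j+1}-G_j)^2)^{1/2}$ is at least $\delta\sqrt{J/800}$. Burkholder's weak-type inequality \cite[Theorem 3.1]{Bur} states that $t\,\mathrm{Leb}\{S>t\}\le3\|G_J\|_{\mathrm L^1}$ for all $t>0$. Therefore
$$
\ud_W(\theta_s;\theta_{s'})=\|G\|_{\mathrm L^1}\ge\|G_J\|_{\mathrm L^1}\ge c\,\delta\sqrt J\ge\frac{cJ}{\sqrt{nL}}\ge c\,r(n,L).\qedhere
$$
\end{proof}

We can now prove Theorem \ref{thm:main}. Since $\ud_W\le\ud_2$, it is enough to establish the upper bound for $\ud_2$ and the lower bound for $\ud_W$. From here on, $L=n\wedge\log(e/\varepsilon)$.

For the upper bound, suppose that $\ud_{TV}(\MM_n(\mu);\MM_n(\nu))\le\varepsilon$ and $\Lip_2(f)\le1$. After subtracting a constant we may assume $\|f\|_\infty\le1$. We apply Lemma \ref{lm:statistic} with $L':=1\vee(L/8)$ in place of $L$. Note that $r(n,L')\le\sqrt8\,r(n,L)$, and that $e^{L'}\le4\varepsilon^{-1/8}$ if $\varepsilon>0$. Points i) and iii) show that every $\ud_2$-Lipschitz function $u$ satisfies
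\begin{equation}\label{eq:transfer}
\Big|\int u\,\ud(\mu-\nu)\Big|\le C\,r(n,L)\,(\Lip_2(u)+\|u\|_\infty)+8\varepsilon^{7/8}\|u\|_\infty .
\end{equation}
If $\varepsilon\le n^{-2}$, then $\varepsilon^{7/8}\le1/n\le r(n,L)$, and we conclude by taking $u=f$.

If $\varepsilon>n^{-2}$, we first remove a smooth part from $f$. Identify $\theta$ with $F_\theta\in\mathrm L^2(0,1)$, and extend $f$ to a $1$-Lipschitz function on $\mathrm L^2(0,1)$ bounded by one. We use the regularization theorem of Lasry and Lions \cite{LL}: for such a function on a Hilbert space and every $t>0$, there is a $1$-Lipschitz function $f_0$, bounded by one, with $\|f-f_0\|_\infty\le t$ and with $(2/t)$-Lipschitz gradient. Take $t=n^{-1/4}$. Under $\theta^{\otimes n}$, the empirical distribution function $F_{\theta_n}$ has mean $F_\theta$, so
$$
|\ee[f_0(F_{\theta_n})]-f_0(F_\theta)|\le t^{-1}\ee[\ud_2(\theta_n;\theta)^2]\le n^{-3/4}.
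$$
Since $f_0(F_{\theta_n})$ is a statistic bounded by one, we get $|\int f_0\,\ud(\mu-\nu)|\le2\varepsilon+2n^{-3/4}$. Here $n^{-3/4}\le C\,r(n,L)$, because $L\le1+2\log n$. Now apply \eqref{eq:transfer} to $u=f-f_0$. Its last term is at most $8\varepsilon^{7/8}n^{-1/4}\le8\varepsilon$. Altogether $|\int f\,\ud(\mu-\nu)|\le C(\varepsilon+r(n,L))$, which proves the upper bound.

For the lower bound, the priors $\delta_{\delta_0}$ and $(1-\varepsilon)\delta_{\delta_0}+\varepsilon\delta_{\delta_1}$ show that $\Delta_n([0,1];\varepsilon)\ge\varepsilon$. If $L=\log(e/\varepsilon)$, then $2e^{-9L}\le\varepsilon$, and Lemma \ref{lm:cascade} gives $\Delta_n([0,1];\varepsilon)\ge c\,r(n,L)$. It remains to treat $L=n$, for which it suffices to consider $\varepsilon=0$.

Take the priors of Lemma \ref{lm:cascade} with $L=n$. The symmetric signed measure $\xi:=\MM_n(\mu^0)-\MM_n(\mu^1)$ has total variation norm $\|\xi\|\le4e^{-9n}$. We remove this discrepancy by means of a signed de Finetti representation (see \cite{JKY} for such representations). By inclusion--exclusion, the symmetrization of $\delta_{x_1}\otimes\dots\otimes\delta_{x_n}$ equals
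$$
\frac1{n!}\sum_{\emptyset\ne I\subset\{1,\dots,n\}}(-1)^{n-|I|}|I|^n\Big(\frac1{|I|}\sum_{i\in I}\delta_{x_i}\Big)^{\otimes n}.
$$
Integrating against $\xi$, we obtain a signed measure $\chi$ on $\PP([0,1])$ with $\MM_n(\chi)=\xi$ and $\|\chi\|\le(2e)^n\|\xi\|\le4e^{-7n}$. Its total mass is zero, so its positive and negative parts $\chi_+$ and $\chi_-$ have a common mass $t\le2e^{-7n}$. The priors
$$
\frac{\mu^0+\chi_-}{1+t}\qquad\text{and}\qquad\frac{\mu^1+\chi_+}{1+t}
$$
have exactly the same $n$-th moment. Every coupling of them gives mass at least $1-2t\ge1/2$ to the product of the supports of $\mu^0$ and $\mu^1$. Their distance is therefore at least $c\,r(n,n)$, and Theorem \ref{thm:main} is proved.

In Corollary \ref{cor:jackson}, the upper bound is point iii) of Lemma \ref{lm:statistic} with $L=n$, applied after subtracting a constant from $f$. For the lower bound, note that $\int g\,\ud\theta^{\otimes n}$ has the same mean under two priors with equal $n$-th moments. So $\Delta_n([0,1];0)$ is at most twice the quantity in the corollary.

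\appendix
\section*{Appendix}
\setcounter{section}{1}

\subsection{Proof of Proposition \ref{prp:minimax}}

We begin with the upper bound. Let $k:=\lceil(\log N)/12\rceil$. Partition $\PP([0,1])$ according to the non-decreasing sequence $(\lfloor kF_\theta(i/k)\rfloor)_{1\le i\le k}$. This gives Borel sets $E_1,\dots,E_M$, with $M\le4^k\le4N^{1/8}$. Two distribution functions in the same set lie in a common band of area at most $2/k$, so each $E_i$ has $\ud_W$-diameter at most $2/k$.

Apply Lemma \ref{lm:statistic} with $L':=1\vee(L/8)$, and let $g_i$ be the statistic associated with the indicator of $E_i$. Then $\|g_i\|_\infty\le eN^{1/8}$. For a prior $\nu$, let $t(\nu)\in\mathbb R^M$ have coordinates $\int g_i\,\ud\MM_n(\nu)$. Let $\bar t$ be the vector of averages of the $g_i$'s over the $N$ observations, so that
$$
\ee\|\bar t-t(\mu)\|_1\le M\,eN^{1/8}/\sqrt N\le4eN^{-1/4}.
$$
Fix a sequence of priors whose images under $t$ are dense in the range of $t$. Let $\hat\mu$ be the first of them that minimizes $\|\bar t-t(\cdot)\|_1$ up to $1/N$. Then $\ee\|t(\hat\mu)-t(\mu)\|_1\le CN^{-1/4}$.

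Let $f$ be $1$-Lipschitz for $\ud_W$, with $\|f\|_\infty\le1$. Choose $\theta_i\in E_i$, and let $\tilde f$ equal $f(\theta_i)$ on $E_i$, so that $\|f-\tilde f\|_\infty\le2/k$. Apply point iii) of Lemma \ref{lm:statistic} to $f$ and point ii) to $f-\tilde f$. By linearity, every prior $\nu$ satisfies
$$
\Big|\int f\,\ud\nu-\sum_{i=1}^Mf(\theta_i)\,t_i(\nu)\Big|\le C\,r(n,L)+\frac6k .
$$
Using this for $\nu=\hat\mu$ and $\nu=\mu$, and taking the supremum over $f$, we get
$$
\DW(\hat\mu;\mu)\le C\,r(n,L)+\frac{12}k+\|t(\hat\mu)-t(\mu)\|_1 .
$$
The upper bound follows on taking expectations.

For the lower bound, let $L'':=n\wedge\log(2eN)$, so that $L''\asymp L$. Lemma \ref{lm:cascade}, applied with $L''$, gives two priors at distance at least $c\,r(n,L)$. If $L''=\log(2eN)$, their $n$-th moments are within $1/(2N)$ in total variation. If $L''=n$, we use instead the two priors with equal moments constructed in Section 2. In both cases the two laws of the data are within $1/2$ in total variation, and Le Cam's two-point argument bounds the minimax risk below by $c\,r(n,L)$.

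To obtain the term $1/\log N$, apply Lemma \ref{lm:code} to words $w$ of length $k:=\lceil2\log_2(4N)\rceil$. Associate with $w$ the uniform law on the points $(i-1+w_i/2)/k$, for $1\le i\le k$. This yields $4N$ p.m.'s at mutual distances greater than $\delta:=1/(20k)$. Label them $\theta_{i,\tau}$, with $1\le i\le2N$ and $\tau\in\{0,1\}$. Let $\mu$ be uniform on $\{\theta_{i,\tau_i}\}_{i\le2N}$, where the $\tau_i$'s are independent fair bits.

Reveal to the statistician the pair $(i,\tau_i)$ behind each of the $N$ observations. At least $N$ bits remain hidden, and they are conditionally uniform. Flipping all of them preserves the conditional law of $\mu$ and moves $\mu$ by at least $\delta/2$ in the distance $\DW$. By the triangle inequality, every estimator has Bayes risk at least $\delta/4\ge c/\log N$. \qed

\subsection{Proof of Proposition \ref{prp:metric}}

For the lower bound, fix $\delta$ with $D:=(\mathcal N(\delta)-1)\wedge n\ge1$. A maximal set of points at mutual distances greater than $\delta$ has at least $\mathcal N(\delta)$ elements. Choose $D+1$ of them, and parametrize the p.m.'s on these points by $T:=\{a\in[0,1]^D:\sum_ja_j\le1\}$. Then $\ud_W\ge\frac\delta2\|a-a'\|_1$.

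Put $t:=D/(12n)$. The set $T$ has volume $1/D!$, while an $\ell^1$ ball of radius $t$ has volume $(2t)^D/D!$. So $T$ contains at least $(6n/D)^D$ points at mutual distances greater than $t$. This number exceeds the dimension $\binom{n+D}D\le(2en/D)^D$ of the space of polynomials of degree at most $n$. Hence a non-zero signed measure on these points annihilates all such polynomials. Its normalized positive and negative parts are priors with the same $n$-th moment, at distance at least $\delta t/2=\delta D/(24n)$.

For the upper bound, fix $J\ge1$. For $0\le j\le J$, let $\XX_j$ be the set of centers of $K_j:=\mathcal N(2^{-j})$ balls of radius $2^{-j}$ that cover $\XX$; in particular $K_0=1$. Map $\XX$ to $\XX_J$, and each $\XX_j$ to $\XX_{j-1}$, by Borel nearest-point maps. Let $\theta^{(j)}$ be the resulting image of $\theta$ on $\XX_j$, so that $\ud_W(\theta;\theta^{(J)})\le2^{-J}$. Telescoping a Lipschitz function along these maps shows that
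$$
\ud_W(\theta^{(J)};\theta'^{(J)})\le\sum_{j=1}^J2^{1-j}\|\theta^{(j)}-\theta'^{(j)}\|_1 .
$$
Let $f$ be $1$-Lipschitz on $\PP(\XX)$, with $\|f\|_\infty\le1$. By McShane's extension theorem and truncation, $f(\theta^{(J)})=\Phi(\theta^{(1)},\dots,\theta^{(J)})$ for a function $\Phi$ on $\prod_{j=1}^J\mathbb R^{K_j}$ that is bounded by one and $1$-Lipschitz for the norm $\sum_j2^{1-j}\|y_j\|_1$.

Put $\Sigma:=\sum_{j=1}^J\sqrt{2^{-j}K_j}$ and $\lambda_j:=n\sqrt{2^{-j}K_j}/(15\Sigma)$. Let $\Phi_*$ be obtained by convolving $\Phi$ with $\varphi_{\lambda_j}$ in every coordinate of the $j$-th block, for each $j$. Then
$$
\|\Phi_*-\Phi\|_\infty\le\sigma\sum_{j=1}^J\frac{2^{1-j}K_j}{\lambda_j}=\frac{30\sigma\Sigma^2}n .
$$
By \eqref{eq:bernstein}, the $k$-th derivative of $\Phi_*$ in a direction $(u_j)$ with all $\|u_j\|_1\le2$ is bounded by $(2\sum_j\lambda_j)^k=(2n/15)^k$. Expand $\Phi_*$ to degree $n$ around any fixed tuple of probability vectors. On tuples of probability vectors, the remainder is at most
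$$
\frac{(2n/15)^{n+1}}{(n+1)!}\le\Big(\frac{2e}{15}\Big)^{n+1}\le\frac1n\le\frac{2\Sigma^2}n .
$$
Thus $f$ is within $2^{-J}+C\Sigma^2/n$ of a polynomial of degree at most $n$ in $\theta^{(J)}$. Such a polynomial has the same mean under two priors with equal $n$-th moments, and the upper bound follows.

Finally, suppose that $\mathcal N(\delta)$ is of order $\delta^{-s}$. If $s<1$, take $\delta=1/3$ and let $J\to\infty$. If $s>1$, take both $\delta$ and $2^{-J}$ of order $n^{-1/s}$. \qed

\end{document}
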